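\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\CP{\mathbb{C}\mathrm{P}}
\def\RP{\mathbb{R}\mathrm{P}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\cc{\mathcal{C}}
\def\G{\mathrm{G}}
\def\Gr{\operatorname{Gr}}
\def\Fib{\mathsf{F}}
\def\eps{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}

\title[Ellipsoids in the complement of pinwheels]{Ellipsoids and ball packings in the complement of Lagrangian pinwheels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brendel and Schlenk computed the Gromov width of the complement of a Markov pinwheel in~$\CP^2$. For every disjoint union of Lagrangian pinwheels in~$\CP^2$, we determine all ellipsoids that symplectically embed into the complement. The answer is a finite list of explicit inequalities. It yields a closed formula for the optimal packing of the complement by any number of equal balls. Nine balls fill the complement exactly if there is only one pinwheel, and fifteen or more balls always fill it, while fourteen need not.
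\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The problem}

Scale the Fubini--Study form on $\CP^2$ so that a line has area~$1$. Biran~\cite{Bi01} showed that removing $\RP^2$ lowers the Gromov width from $1$ to~$\frac12$. Brendel and Schlenk~\cite{BS} extended this to the pinwheels $L_a,L_b,L_c$ that are visible in the almost toric fibration of a Markov triple $a\geq b\geq c$:
\begin{equation}\label{e:BS}
w_\G(\CP^2\setminus L_a)\,=\,w_\G\bigl(\CP^2\setminus(L_a\sqcup L_b\sqcup L_c)\bigr)\,=\,\frac{bc}{a}.
\end{equation}
Adaloglou, Brendel, Evans, Hauber and Schlenk~\cite{ABEHS} then proved that every Lagrangian pinwheel in~$\CP^2$ is Hamiltonian isotopic to a visible one, so that the formula applies to it.

We replace the ball by an arbitrary closed ellipsoid
$$
E(\alpha,\beta)=\bigl\{\pi|\zeta_1|^2/\alpha+\pi|\zeta_2|^2/\beta\leq1\bigr\}\subset\CC^2 .
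$$

\begin{theorem}\label{t:main}
Let $L\subset\CP^2$ be a non-empty disjoint union of Lagrangian pinwheels, with Markov triple $(a,b,c)$, and let $0<\alpha\leq\beta$. Then $E(\alpha,\beta)$ symplectically embeds into $\CP^2\setminus L$ if and only if
\begin{equation}\label{e:main}
\alpha\beta<1,\qquad \alpha<\frac{bc}{a},\qquad \min(k\alpha,\beta)<d_k\quad\text{for }\nu<k\leq14,
\end{equation}
and, when $c\leq2$, those of the inequalities \eqref{e:bis}--\eqref{e:spor} that apply to~$L$ hold.
\end{theorem}

The integer $\nu\in\{4,6,8\}$ and the rational numbers $d_k$ are defined in the next subsection. The case $\alpha=\beta$ is~\eqref{e:BS}.

\subsection{Pinwheel configurations}

As in~\cite{BS}, a Lagrangian $(p,q)$-pinwheel, $p\geq2$, is assumed to have a neighbourhood modelled on a neighbourhood of the skeleton of the rational homology ball~$B_{p,q}$. By Evans--Smith \cite[Theorem~1.2]{ES}, $L$ has at most three components, their orders $p_i$ belong to a solution of $p_1^2+p_2^2+p_3^2=3p_1p_2p_3$, and $q_i\equiv\pm3p_j/p_k \bmod p_i$ for $\{i,j,k\}=\{1,2,3\}$. Mutating at an unused entry preserves these congruences. We can therefore choose the triple $a\geq b\geq c$ such that
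$$
L=L_a\sqcup\bigsqcup_{p\in I}L_p,\qquad I\subset\{b,c\}\setminus\{1\}.
$$
Call $p\in\{b,c\}$ \emph{free} if $p\geq2$ and $p\notin I$. The entries of a Markov triple are pairwise coprime and prime to~$3$. Choose integers $q_b,q_c$ with $c\,q_b+b\,q_c=3a$, and set
$$
h=\frac{bc}{a},\qquad
y_p=\begin{cases} q_p/p&\text{if $p$ is free,}\\ q_p/p-1/p^2&\text{otherwise.}\end{cases}
$$
Let $x_p\in[0,1)$ be the fractional part of~$y_p$, let $x=\min(x_b,x_c)$, and let $\nu=\lfloor y_b\rfloor+\lfloor y_c\rfloor$. These numbers do not depend on the choice of $q_b,q_c$. We shall see that $\nu=8$ if $c\geq2$, that $\nu=6$ if $c=1$ and $a\geq5$, and that $\nu=4$ if $a=2$. For $j\geq0$ define
\begin{equation}\label{e:dk}
d_{\nu+1+2j}=h\,(\nu+j+x_b+x_c),\qquad d_{\nu+2+2j}=h\,(\nu+j+1+x).
\end{equation}

\subsection{Main results}

The remaining inequalities of Theorem~\ref{t:main} occur only on the two outer branches of the Markov tree. If $2$ is a free entry of the triple, we require
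\begin{equation}\label{e:bis}
\min\bigl((2k+1)\alpha,2\beta\bigr)<h\,(k+\nu+\tfrac12+2x)\qquad\text{for }k=\nu,\,\nu+1,\,\nu+2 .
\end{equation}
If $c=1$ and $L=L_a$, we require
\begin{equation}\label{e:fib}
\min\bigl((3a-b)\alpha,b\beta\bigr)<a,
\end{equation}
and for four of these pinwheels one more inequality:
\begin{equation}\label{e:spor}
\begin{aligned}
L_2&:\ \alpha+2\min(8\alpha,\beta)<6, &\quad L_{13}&:\ \min(36\alpha,5\beta)<\tfrac{174}{13},\\
L_5&:\ 3\min(29\alpha,4\beta)+\min(8\alpha,\beta)<35, & L_{34}&:\ \min(93\alpha,13\beta)<\tfrac{591}{17}.
\end{aligned}
\end{equation}

Let $w_\G^k$ be the supremum of those $\alpha$ for which $k$ disjoint balls of capacity~$\alpha$ embed into $\CP^2\setminus L$. We say that $k$ balls \emph{fill} if $w_\G^k=1/\sqrt k$.

\begin{corollary}\label{c:pack}
Assume that $a\geq5$. Then for every $k\geq1$,
$$
w_\G^k\,=\,\min\Bigl\{\frac{bc}{a},\ \frac1{\sqrt k},\ \frac{d_k}{k}\Bigr\},
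$$
where the last term is omitted unless $\nu<k\leq14$. In particular,
$$
w_\G^9\,=\,\frac13-\frac h9\sum_{p\in I}\frac1{p^2},
$$
so that nine balls fill if and only if $L$ is connected. Volume is the only obstruction for $k\geq15$ equal balls, and for ellipsoids with $\beta/\alpha\geq15$.
\end{corollary}

Thus nine balls detect the smaller pinwheels, which the Gromov width does not see. Here are some values for a single pinwheel, where a star means that the balls fill. The last row shows that the bound $k\geq15$ is optimal.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c||c|c|c|c|c|c|c|c|c}
$k$&$\leq6$&7&8&9&10&11&12&13&14\\ \hline
$L_5$&$\frac25$&$\frac{13}{35}$&$\frac7{20}$&$*$&$*$&$*$&$*$&$*$&$*$\\
$L_{13}$&$\frac5{13}$&$\frac{34}{91}$&$\frac{35}{104}$&$*$&$\frac4{13}$&$*$&$\frac{15}{52}$&$*$&$*$\\
$L_{29}$&$\frac{10}{29}$&$\frac{10}{29}$&$\frac{10}{29}$&$*$&$*$&$*$&$*$&$*$&$*$\\
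$L_{194}$&$\frac{65}{194}$&$\frac{65}{194}$&$\frac{65}{194}$&$*$&$\frac{119}{388}$&$*$&$\frac{55}{194}$&$*$&$\frac{725}{2716}$
\end{tabular}
\end{center}

\smallskip
The proof starts from a reduction that also covers unequal balls and several ellipsoids. For rational $\beta/\alpha$, let $W(\alpha,\beta)$ be the list of side lengths of the squares into which Euclid's algorithm cuts an $\alpha\times\beta$ rectangle. For $p=b,c$ let $w^p$ be the list $W(x_p,1)$, followed by one more entry $1/p$ if $p$ is free. It is empty for $p=1$.

\begin{theorem}\label{t:red}
A finite disjoint union of ellipsoids $E(\alpha_i,\beta_i)$ with rational ratios embeds into $\CP^2\setminus L$ if and only if, for some $\lambda>1$, the open balls whose capacities are the entries of $h\,w^b$, $h\,w^c$ and of the $\lambda W(\alpha_i,\beta_i)$ embed disjointly into the product of two spheres of areas $h$ and $h\,(\frac\nu2+x_b+x_c)$.
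\end{theorem}

For $L=\RP^2$ our results are not new: Theorem~\ref{t:red} for balls is due to Borman--Li--Wu \cite[Lemma~5.2]{BLW}, whose strategy we follow, and the resulting ellipsoid problem was solved by Cristofaro-Gardiner--Frenkel--Schlenk~\cite{CFS}. For $L=\emptyset$ the problem was solved by McDuff--Schlenk~\cite{MS}. The inequality~\eqref{e:fib} and those for $L_2$ and $L_5$ in~\eqref{e:spor} are steps of their function, and Lemma~\ref{l:steps}\,(ii) and estimate~\eqref{e:CS} adapt their arguments. The staircases of~\cite{ABEHS} concern a different problem, the embedding of neighbourhoods of pinwheels. We use the ruling whose fibre gives the upper bound in~\cite{BS}; its singular fibres were studied by Urz\'ua--Z\'u\~niga~\cite{UZ} and in~\cite{ABEHS}. The main new ingredient is a count of branches, Lemmas~\ref{l:side} and~\ref{l:count}, that is uniform over the Markov tree.

\medskip\noindent
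{\bf Structure of the paper.}
In Section~\ref{s:ruled} we construct a ruled model of the complement and prove Theorem~\ref{t:red}. Section~\ref{s:obs} derives constraints on the exceptional classes that obstruct an ellipsoid. In Section~\ref{s:proof} we classify these classes and prove Theorem~\ref{t:main} and Corollary~\ref{c:pack}.

\section{From pinwheels to ruled surfaces}\label{s:ruled}

\subsection{Weights and exceptional classes}

For rational $z>0$ let $w(z)=W(z,1)$, and let $\ell=\ell(z)$ be its length. The \emph{path} of~$z$ is the sequence $z_1=1,z_2,\dots,z_\ell=z$ leading to~$z$ in the Stern--Brocot tree. Write $z_j=u_j/v_j$ in lowest terms. Inserting the rays $(u_j,v_j)$ into the fan of~$\CC^2$ is a sequence of $\ell$ blow-ups, which we call the blow-up along~$z$. It has exceptional classes~$E_j$ and toric curves~$D_j$. The vector $W(u_j,v_j)$ has length~$j$, and it is the multiplicity sequence of a monomial curve whose strict transform meets $D_j$ once and misses the other~$D_i$. We pad vectors with zeros, and write $|m|$ for the sum of the entries of~$m$. Euclid's algorithm and Noether's formula for intersection multiplicities give
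\begin{equation}\label{e:W}
|W(u_j,v_j)|=u_j+v_j-1,\qquad W(u_i,v_i)\cdot W(u_j,v_j)=v_iv_j\min(z_i,z_j).
\end{equation}
If a class $A-\sum m_iE_i$ has intersection number $e_j$ with~$D_j$, then $m=\sum e_jW(u_j,v_j)$. When all $e_j\geq0$, we say that $m$ has $e_j$ \emph{branches} at~$z_j$, each of \emph{height}~$v_j$. The \emph{profile} of~$m$ is the step function
$$
\phi=\sum e_jv_j\,\mathbf 1_{[0,z_j]} .
$$
By~\eqref{e:W}, $m\mapsto\phi$ is a linear isometry into $L^2(0,\infty)$ that takes $w(z)$ to $\mathbf 1_{[0,z]}$. For integers $1\leq i\leq z$ the value of $\phi$ on $(i-1,i)$ is~$m_i$.

On a rational symplectic four-manifold with canonical class~$K$, the symplectic cone consists of the classes in the forward positive cone that are positive on all exceptional classes~\cite{LL}. Distinct exceptional classes intersect non-negatively. On a blow-up of $S^2\times S^2$, with factors $S$ and~$F$, write
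$$
[f,f';v]=fS+f'F-\sum v_iE_i .
$$
\emph{Flipping} $2j$ of the entries means replacing each of them by $f-v_i$, and $f'$ by $f'+jf-\sum v_i$, where the sum runs over these entries. Flips, permutations of the entries and the exchange of $f$ and~$f'$ preserve the set of exceptional classes. A class of non-negative square with $v_1\geq v_2\geq\dots\geq0$ and $v_1+v_2\leq f\leq f'$ lies in the closure of the symplectic cone. Indeed, in the basis of a blow-up of~$\CP^2$ it is the reduced vector $(f+f'-v_1;f'-v_1,f-v_1,v_2,\dots)$; see \cite[Section~2]{CFS}.

\subsection{The numbers $x_b$ and $x_c$}

Put $\mu=h^{-2}$ and let $\tau$ be the golden ratio. The Markov equation gives $2/h=3+\sqrt{9-4/b^2-4/c^2}$. Hence
\begin{equation}\label{e:mu}
\begin{aligned}
&\mu=6.25\ \text{ if }a=5, &\qquad& 6.76\leq\mu<\tau^4<6.86\ \text{ if }c=1,\ a\geq13,\\
&8.41\leq\mu<8.5\ \text{ if }c=2, && 8.9<\mu<9\ \text{ if }c\geq5 .
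\end{aligned}
\end{equation}

\begin{lemma}\label{l:x}
The integer $\nu$ has the values stated in the introduction. If $p\geq5$, then $\frac17<\min(x_p,1-x_p)<\frac{35}{144}$. Moreover, $x_2=\frac12$ if $2$ is free and $x_2=\frac14$ if $2\in I$. If $c=2$, then $x_b<\frac14$.
\end{lemma}

\begin{proof}
The case $a=2$ is immediate. For $a\geq5$ label the two smaller entries by $p^-,p^+$, starting with $(p^-,p^+)=(1,2)$ and passing to $(p^-,a)$ and $(a,p^+)$ for the two children of a triple. Set $\chi(1)=-1$, $\chi(2)=\frac12$, and recursively along the tree
$$
\chi(a)=\chi(p^-)+\frac{3p^+}{ap^-}=\chi(p^+)-\frac{3p^-}{ap^+} .
$$
(Up to an affine map these are the Markov fractions of~\cite{Sp}.) By the Markov equation, the two expressions agree if $\chi(p^+)-\chi(p^-)=9-3/h$, and this relation passes to both children. They also show that $a\chi(a)\in\frac1{p^-}\ZZ\cap\frac1{p^+}\ZZ=\ZZ$.

Let $T(p)=[\chi(p)-p^{-2},\chi(p)+p^{-2}]$, so that $T(1)=[-2,0]$ and $T(2)=[\frac14,\frac34]$. Again by the Markov equation, $T(a)$ lies between $T(p^-)$ and $T(p^+)$, at distance $h^2/(p^\pm)^4$ from $T(p^\pm)$. This distance exceeds $\frac17$ if $p^-=1$ and $\frac1{144}$ if $p^+=2$. By induction, $T(p)\subset(\frac17,\frac{35}{144})$ for all $p\geq5$.

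We may take $q_{p^-}=p^-\chi(p^-)$ and $q_{p^+}=p^+(9-\chi(p^+))$. Then $y_{p^-}\in T(p^-)$, with $y_1=-2$, and $9-y_{p^+}\in T(p^+)$. All claims follow.
\end{proof}

Since $y_b+y_c\leq3/h<9$, and since $x_c=0$ for $c=1$, we have $x_b+x_c<1$. For $a\geq5$, \eqref{e:dk} and~\eqref{e:mu} give
\begin{equation}\label{e:dest}
d_9=3-h\sum_{p\in I}p^{-2}\in[2.9,3],\qquad d_{10}>3.04,\qquad d_{k+2}>d_k+\tfrac13 .
\end{equation}
In particular $d_k>\sqrt k$ for $k\geq15$.

\subsection{The model surface}

Start from the Hirzebruch surface with rays $(0,\pm1)$, $(1,-\lfloor y_b\rfloor)$ and $(-1,-\lfloor y_c\rfloor)$. It is diffeomorphic to $S^2\times S^2$ with fibre class~$F$, and the curve of $(0,\pm1)$ has class $S\pm\frac\nu2F$. For each $p\in\{b,c\}$ with $p\geq2$, blow up the corresponding fixed point on the negative section along~$x_p$, so that the last rays inserted are $\rho_b\parallel(1,-y_b)$ and $\rho_c\parallel(-1,-y_c)$. For $p=1$ this ray is already present. If $p$ is free, also blow up a general point on the curve of~$\rho_p$. Call the result~$Y$.

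Let $\cc\subset Y$ be the union of the strict transforms of all toric curves, except the curve of $(0,1)$ and the curves of the $\rho_p$ with $p$ not free. Let $r$ be the number of its irreducible components, so that $b_2(Y)=r+1$. Let $C_0\subset\cc$ be the curve of $(0,-1)$. All other components lie in fibres.

The configuration $\cc$ is the union of the minimal resolution chains of the singularities $\frac1{p^2}(1,pq-1)$ that correspond to the components of~$L$. To see this, note that the vectors $(0,1)$, $(b^2,1-bq_b)$, $(-c^2,1-cq_c)$ generate~$\ZZ^2$ and satisfy the linear relation with coefficients $a^2,c^2,b^2$. They thus span the fan of $\CP(a^2,b^2,c^2)$, whose singularities are those given by the congruences of Evans--Smith. If no entry is free, this proves the claim. If $b$ is free, then $\rho_b=(b,-q_b)$. Apply the shear $v\mapsto v+\det(\rho_b,v)\rho_b$ to the rays between $\rho_b$ and~$(0,1)$. It takes $(0,1)$ to $(b^2,1-bq_b)$, and it lowers the self-intersection of the curve of~$\rho_b$ by one, just as the extra blow-up does. The same applies to~$c$. Hence the chain through~$C_0$ always resolves the singularity of order~$a^2$.

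The class
$$
\varpi=\bigl[1,\tfrac\nu2+x_b+x_c;\,w^b,w^c\bigr]
$$
is orthogonal to~$\cc$. By~\eqref{e:W}, $\varpi^2=3/h-b^{-2}-c^{-2}=\mu$ and $K\cdot\varpi=-3/h$. So $H=h\varpi$ satisfies
$$
H^2=1,\qquad K\cdot H=-3,\qquad H\cdot F=h .
$$
We shall repeatedly use that the inverse of the intersection matrix of~$\cc$ has non-positive entries. It shows, for instance, that a positive multiple of $H$ is the sum of the curve of $(0,1)$ and a non-negative combination of components of~$\cc$. Hence $H$ is nef.

\subsection{Proof of Theorem~\ref{t:red}}

We rationally blow up the components of~$L$, see~\cite{Kh,ABEHS}. That is, we remove a neighbourhood of~$L$ with toric collar and collapse its boundary to the resolution chains. Shrinking one such neighbourhood by the Liouville flow, we obtain for all small $\eps>0$ neighbourhoods $U_\eps$, which shrink to~$L$, and closed symplectic manifolds $(M_\eps,\omega_\eps)$ that contain a copy of~$\cc$, such that $M_\eps\setminus\cc=\CP^2\setminus\overline{U_\eps}$.

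The class of a line defines a rational class $H$ on~$M_\eps$ that is orthogonal to~$\cc$ and has $H^2=1$ and $K\cdot H=-3$. This identifies $H_2(M_\eps;\QQ)$ with $H_2(Y;\QQ)$, preserving the intersection form and~$K$. We have $[\omega_\eps]=H-\eps Z$ for a fixed positive combination $Z$ of components of~$\cc$. By \cite[Lemma~2.16]{ES}, $H_1(M_\eps\setminus\cc;\ZZ)=0$. Since $K\cdot[\omega_\eps]<0$ for small~$\eps$, the manifold $M_\eps$ is rational~\cite{Liu}.

\smallskip
\emph{The integral lattices agree.} Let $\Pi=a\prod_{p\in I}p$. The lattice $\ZZ\cc$ has discriminant~$\Pi^2$. In either unimodular lattice, its orthogonal complement is therefore generated by $\Pi H/i$, where $i$ is the index of $\ZZ\cc$ in its saturation. On~$Y$ the class $H$ takes the values $h$ and $h/p^2$, $p\in I$, whose least common denominator is~$\Pi$. So there $i=1$, and $H_2(Y;\ZZ)$ is generated by $\cc$ and a class $A$ with $H\cdot A=1/\Pi$.

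As $H_1(M_\eps\setminus\cc;\ZZ)=0$, some class in $H_2(M_\eps;\ZZ)$ has the same intersection numbers with~$\cc$ as~$A$. It has the form $A+tH$. Pairing with $K$ and with $\Pi H$ gives $3t,\Pi t\in\ZZ$, and so $t\in\ZZ$. Since $K$ is characteristic in both lattices, $2t/\Pi+t^2-3t$ is an even integer. Hence $\Pi$ divides~$t$, and $A\in H_2(M_\eps;\ZZ)$. One unimodular lattice thus contains the other, and they are equal.

\smallskip
\emph{The symplectic cones agree}, also after blowing up both manifolds at the same number of points. Both blow-ups carry a tame almost complex structure for which $H$ is non-negative on all curves. For $M_\eps$ take one that makes $\cc$ holomorphic, and use $H=[\omega_\eps]+\eps Z$. So all exceptional classes lie in the set
$$
\mathcal D=\{X\mid X^2=K\cdot X=-1,\ H\cdot X\geq0\}.
$$
For $X\in\mathcal D$ we have $H\cdot(K-X)<0$. Hence $\Gr(K-X)=0$, and $\Gr(X)\neq0$ by wall crossing, see \cite[Section~2.1]{MO}. Both cones therefore consist of the classes in the forward positive cone that are positive on~$\mathcal D$.

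\smallskip
Write $W$ for the combination of the new exceptional classes whose coefficients are the weights of the ellipsoids. By the correspondence between ball packings and blow-ups, the condition in the theorem says that $H-\lambda W$ lies in the closure of the symplectic cone for some $\lambda>1$.

Suppose that the ellipsoids embed. Then slightly larger ones embed into $M_\eps\setminus\cc$ for all small~$\eps$. By~\cite{Mc} they contain disjoint closed balls of capacities $\lambda W(\alpha_i,\beta_i)$, with $\lambda>1$ independent of~$\eps$. So $H-\eps Z-\lambda W$ lies in the cone, and we let $\eps\to0$.

Conversely, suppose that $H-\lambda W$ lies in the closure of the cone, and fix $1<\lambda'<\lambda$. The cone is open and convex, and it contains $[\omega_{\eps_0}]-\lambda_0W$ for a small $\eps_0$ and small~$\lambda_0$. Hence it contains $[\omega_\eps]-\lambda'W$ for some $0<\eps<\eps_0$. As in~\cite{Mc}, choose toric neighbourhoods of the ellipsoids whose boundaries collapse to chains of spheres~$\cc'$, and whose weights $W'$ are so close to $\lambda'W$ that $[\omega_\eps]-W'$ is in the cone. Embed small copies of them into $M_\eps\setminus\cc$ and blow these up. By singular inflation \cite[Proposition~1.2.15]{MO}, the resulting form can be deformed, through forms that are non-degenerate on $\cc\cup\cc'$, into any class of the cone that is positive on all these spheres. We deform it into the class $[\omega_\eps]-W'$ and blow down $\cc'$ along the deformation. This gives a path of symplectic forms on~$M_\eps$, non-degenerate on~$\cc$, from $\omega_\eps$ to a cohomologous form $\omega'$ for which $M_\eps\setminus\cc$ contains the ellipsoids. By \cite[Corollary~1.2.13]{MO}, such a path yields a diffeomorphism that preserves $\cc$ and pulls back $\omega'$ to~$\omega_\eps$. The ellipsoids therefore embed into $\CP^2\setminus L$. \qed

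\section{Obstructive classes}\label{s:obs}

In this section $a\geq5$.

\subsection{Steps}

For rational $z\geq1$ let $Y_z$ be the blow-up of~$Y$ along~$z$ at a general point. We write $(A;m)=A-\sum m_iE_i$, where $A$ is a class on~$Y$, and set
$$
\Omega_z=\bigl(H;\,w(z)/\sqrt z\bigr),\qquad d=H\cdot A,\qquad Q=d^2-A^2\geq0 .
$$
Decompose $m=\gamma\,w(z)+m^\perp$ orthogonally and put $\delta=\|m^\perp\|^2$. By~\eqref{e:W}, the orthogonal parts of any two branches have non-negative scalar product. Hence $\delta$ is at least the sum of their squared norms. A branch of height~$v$ at~$\zeta$ contributes
\begin{equation}\label{e:cost}
v^2\zeta(z-\zeta)/z\quad\text{if }\zeta\leq z,\qquad v^2(\zeta-z)\quad\text{if }\zeta\geq z .
\end{equation}

An exceptional class $X=(A;m)$ is \emph{admissible} if $m\neq0$ and if $X$ is non-negative on the components of~$\cc$ and on the~$D_j$. Its \emph{centre} is the last point of the path that carries a branch. By adding or deleting zeros, we regard $X$ as an admissible class on every $Y_{z'}$ such that the path of~$z'$ contains the centre. The \emph{inequality of~$X$} is
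\begin{equation}\label{e:ineq}
\sum e_j\min(u_j\alpha,v_j\beta)<d .
\end{equation}
For $\beta=z'\alpha$ it says that $(H;\alpha\,w(z'))\cdot X>0$. The \emph{step} of~$X$ is the set of $\zeta>0$ at which
$$
\psi(\zeta)=\sum e_j\min(u_j,v_j\zeta)-d\sqrt\zeta
$$
is positive, and $X$ is \emph{obstructive} if its step is non-empty. If $\beta/\alpha$ is not in the step, then \eqref{e:ineq} follows from $\alpha\beta<1$.

\begin{lemma}\label{l:steps}
{\rm(i)} If $\Omega=(H;\alpha\,w(z))$, $\alpha>0$, has $\Omega^2\geq0$ and is not in the closure of the symplectic cone, then $\Omega\cdot X<0$ for an obstructive class~$X$.

{\rm(ii)} The step of an obstructive class is an open interval containing the centre. The centre lies on the path of each rational point of the step.

{\rm(iii)} If $X\neq X'$ are admissible on~$Y_z$ and $\Omega_z\cdot X<0$, then $\Omega_z\cdot X'>0$. In particular, different classes have disjoint steps.
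\end{lemma}

\begin{proof}
(i) Take a tame $J$ that is generic among those making $\cc$ and the $D_j$ holomorphic. Some exceptional class is negative on~$\Omega$, and it has a nodal $J$-holomorphic representative. Let $X$ be the class of a simple curve underlying a component with $\Omega\cdot X<0$. This curve is neither in~$\cc$ nor one of the~$D_j$, so it meets these curves non-negatively and has non-negative index. By the light cone lemma $X^2<0$, and adjunction shows that $X$ is exceptional. Since $d\geq0$, we have $m\neq0$ and $\Omega_z\cdot X\leq\Omega\cdot X<0$.

(ii) Let $z_i$ precede the centre on the path. Then $m$ has a non-zero entry outside the support of~$w(z_i)$. Therefore
$$
(m\cdot w(z_i))^2/z_i+1\leq\|m\|^2=A^2+1\leq d^2+1,
$$
that is, $\psi(z_i)\leq0$. Moreover, $\psi(0)=0$, the function $\psi$ is convex on each interval without a point of the path, and it is non-increasing beyond the largest one. So the step is an interval around the centre that lies between its two Farey parents.

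(iii) The parts of $A$ and $A'$ orthogonal to~$H$ have non-positive intersection number, and $m^\perp\cdot m'^\perp\geq0$. Hence $0\leq X\cdot X'\leq dd'-\gamma\gamma'z$. As $0\leq d<\gamma\sqrt z$ and $\gamma'>0$, this forces $d'>\gamma'\sqrt z$.
\end{proof}

Part (iii) is the symplectic form of the uniqueness of the curve computing a weighted Seshadri constant; see~\cite{Ev} for this point of view on ellipsoid embeddings.

\subsection{The classes behind the inequalities}\label{ss:list}

We list the following classes.

\smallskip
(a) The \emph{fibre} $(F;1)$. Its inequality is $\alpha<h$, and its step is $(1/\mu,\mu)$.

(b) The \emph{sections} $(A;1^{\times k})$, where $A=S+(\frac\nu2+j)F-\eps_bE^b-\eps_cE^c$. Here $E^p$ is the first exceptional class of the blow-up along~$x_p$, we have $\eps_p\in\{0,1\}$ with $\eps_p=0$ for $p=1$, and $j\geq\eps_b+\eps_c$. Further,
$$
k=\nu+1+2j-\eps_b-\eps_c,\qquad d=h\bigl(\nu+j+(1-\eps_b)x_b+(1-\eps_c)x_c\bigr).
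$$
Since $x_b+x_c<1$, the smallest value of $d$ for a given~$k$ is~$d_k$.

(c) If $2$ is free, the \emph{bisections} $(A;W(2k+1,2))$, $k\geq\nu$, where $A=[2,k+1;1,1,1]$ and the three entries belong to the fibre of $p=2$. They have $d=h(k+\nu+\frac12+2x)$ and $A\cdot C_0=k-\nu$.

(d) If $c=1$ and $L=L_a$, the class $(b\varpi;W(3a-b,b))$, and for $a=5,13,34$ respectively
$$
\bigl(14\varpi;\,3W(29,4)+W(8,1)\bigr),\qquad \bigl(5\varpi+F;\,W(36,5)\bigr),\qquad \bigl(13\varpi+2F;\,W(93,13)\bigr).
$$
Their inequalities are \eqref{e:fib} and~\eqref{e:spor}.

\smallskip
These classes are non-negative on~$\cc$ and on the~$D_j$. They are exceptional, and hence admissible, because flips and exchanges reduce them to $[1,0;1]$. For (b) and~(c), which have the form $[1,i;1^{\times(2i+1)}]$ and $[2,k+1;2^{\times k},1^{\times5}]$, this is clear. In~(d) we have $3a-b=6b+v$ with $v=bx_b$. Flipping the six entries~$b$ turns the first class into $[b,v;W(v,b),W(v,b),1]$, which Euclid's algorithm takes to $[1,1;1,1,1]$. Flipping the eight largest entries turns the other three into
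$$
[14,7;7^{\times3},4,3^{\times3},1^{\times7}],\qquad[5,1;1^{\times11}],\qquad[13,2;2^{\times12},1^{\times5}].
$$
The first of these reduces to $[7,3;3^{\times4},1^{\times7}]$ and then to $[3,1;1^{\times7}]$.

\subsection{Counting branches}

Let $X=(A;m)$ be an obstructive class other than the fibre, and let $z$ be its centre. By Lemma~\ref{l:steps}, $z>\mu$. Write $A=[n,n';m^b,m^c]$. The exceptional classes with $n\leq0$ have the form $E_i$ or $F-E_i$. So $n\geq1$, and all entries of $m^b,m^c,m$ lie between $0$ and~$n$. Set
$$
s=\sqrt{\mu/z},\quad t=1-s,\quad e_0=A\cdot C_0,\quad \delta_p=\|m^p-nw^p\|^2,\quad G(v)=\sum v_i(n-v_i).
$$

\begin{lemma}\label{l:basic}
We have $\gamma>ns$ and
\begin{gather}
\delta_b+\delta_c+h^2e_0^2+\delta\,\leq\,Q+\delta\,<\,1,\label{e:A}\\
\delta_b+\delta_c+\|m-ns\,w(z)\|^2<1,\label{e:B}\\
G(m^b)+G(m^c)+G(m)=2n^2-n-1 .\label{e:C}
\end{gather}
\end{lemma}

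\begin{proof}
We have $\gamma\sqrt z>d$, and $X^2=-1$ reads $Q+\delta+\gamma^2z-d^2=1$. So $Q+\delta<1$. Since $(A-n\varpi)\cdot F=0$, we have $(A-n\varpi)^2=-\delta_b-\delta_c$, that is, $Q=\delta_b+\delta_c+(d-n/h)^2$. The class $H-F/h$ is orthogonal to~$H$ and non-positive on~$\cc$. It is thus a non-negative combination of components of~$\cc$, and pairing with~$F$ shows that the coefficient of~$C_0$ is~$h$. Hence $d-n/h\geq he_0$. This gives \eqref{e:A} and $\gamma>ns$. The left side of~\eqref{e:B} equals $-(X-n\Omega_z/h)^2=1+2n\,\Omega_z\cdot X/h$. Finally, \eqref{e:C} follows by eliminating $n'$ from $X^2=K\cdot X=-1$.
\end{proof}

Note that \eqref{e:A} implies $e_0\leq2$.

\begin{lemma}\label{l:side}
Let $p\in\{b,c\}$. If $n=2$, then $m^p=(1,1,1)$ when $p=2$ is free; otherwise no entry of $m^p$ equals~$1$, and $m^p=0$ if $x_p<\frac12$.

If $n\geq3$, there is an integer $N_p$ with $G(m^p)\geq n(n-N_p)$ such that $N_p=n$ for $p=1$, and such that for $p\geq2$ the number $\eta_p=N_p-\frac n4$ has the following properties.
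\begin{itemize}
\item[(i)] $\eta_p\leq\frac54$, and $\eta_p>\frac34$ implies $\delta_p>\frac47$.
\item[(ii)] $\eta_p=\frac34$ implies $\delta_p\geq\frac14$, and $\delta_p>\frac13$ if $p\geq5$.
\item[(iii)] $\delta_p\leq\frac17$ implies $\eta_p\leq\frac12$, and $\eta_p\leq0$ if $p\geq5$.
\end{itemize}
Moreover, for $p\geq5$ we have $\delta_p\geq\frac34$ if $n=3$, and $\delta_p>\frac19$ if $n=4$.
\end{lemma}

\begin{proof}
For $p=1$ there is nothing to prove. If $p=2$ is free, then $w^p=(\frac12,\frac12,\frac12)$. As $\delta_p<1$, either $n$ is even and $G(m^p)=\frac34n^2$, or $n$ is odd, $G(m^p)=\frac34(n^2-1)$ and $\delta_p=\frac34$. So $N_p=\lceil n/4\rceil$ works.

In the other cases, omit the last entry of~$m^p$ if $p$ is free. This increases neither $G$ nor~$\delta_p$, and the omitted entry is at most the number of branches at~$x_p$. The class $X$ is non-negative on all components of the fibre, since they belong to~$\cc$ or are exceptional. We count the intersections with the strict transform of the original fibre as branches at $0=\frac01$, with $W(0,1)=0$. The heights of all branches then add up to~$n$. Let $N_p$ be the number of branches and $\phi\leq n$ their profile. By~\eqref{e:W},
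$$
G(m^p)=n\Bigl(\int\phi+n-N_p\Bigr)-\int\phi^2\,\geq\,n(n-N_p).
$$
We have $\eta_p=\sum(1-\frac v4)$, summed over the heights $v$ of the branches, and $\delta_p\geq\int_0^1(\phi-n\mathbf 1_{[0,x_p]})^2$. Thus $e$ branches of height~$v$ at~$\zeta$ contribute at least $e^2v^2|\zeta-x_p|$ to~$\delta_p$, and these contributions add up. After reflecting $[0,1]$ if necessary, we may replace $x_p$ by $\xi=\min(x_p,1-x_p)\in(\frac17,\frac14]$.

There is no branch at $\frac12$, $\frac23$ or~$\frac34$. A branch at~$1$ or at~$\frac13$ contributes $1-\xi$ or $3-9\xi$. It forces $\delta_p\geq\frac34$ and excludes any further branch of height $\leq3$, so that $\eta_p\leq\frac34$. For $n=2$ this leaves only two branches at~$0$, which gives the first claim.

Now let $n\geq3$, suppose that there is no branch at $1$ or~$\frac13$, and let $j$ be the number of branches at~$0$. They contribute $j^2\xi$, so $j\leq2$, and there is a branch of height $\geq4$. If $j=0$, then $\eta_p\leq0$. If $j=1$, then $\delta_p>\frac17$ and $\eta_p\leq\frac34$. Equality requires a branch at~$\frac14$, and then $\delta_p\geq\xi+16(\frac14-\xi)=4-15\xi$, which gives~(ii) by Lemma~\ref{l:x}. If $j=2$, then $\delta_p>\frac47$, and there is no branch at~$\frac14$ because $4-12\xi\geq1$. Hence $\eta_p\leq\frac54$. This proves (i)--(iii) and the claim for $n=3$. For $n=4$ and $p\geq5$, either $\delta_p>\frac17$ or there is a branch at~$\frac14$, which contributes $16(\frac14-\xi)>\frac19$.
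\end{proof}

Let $N$ be the number of branches of~$m$, and put $g=n-m_2$ and $\eta=N-\frac{m_2}2$. The number of branches at~$1$ is $e_1=m_1-m_2$. By~\eqref{e:cost}, a branch at an integer $i\leq z-1$ contributes at least $1-1/z$ to~$\delta$, and there is none with $2\leq i\leq z-2$. In particular $e_1\leq1$.

\begin{lemma}\label{l:count}
We have
\begin{equation}\label{e:count}
N_b+N_c+N\,>\,1+m_2+g\,sz\qquad(n\geq3).
\end{equation}
If $z>8$ is not an integer, then $\eta\leq1$; moreover $\eta=\frac12$ implies $\delta\geq\frac8{17}$, and $\eta=1$ implies $\delta>\frac78$.
\end{lemma}

\begin{proof}
Let $\phi$ be the profile of~$m$. Then $|m|=\int\phi+m_1-N$ and $\|m\|^2\leq m_2\int\phi+n(m_1-m_2)$. Hence $G(m)\geq g\int\phi+n(m_2-N)$. Since $\int\phi\geq\gamma z>nsz$, inequality~\eqref{e:count} follows from~\eqref{e:C} and Lemma~\ref{l:side}.

Let $R\geq2$ be the denominator of~$z>8$, and let $j$ be the number of branches of height~$1$. There is a branch of height~$R$, so $2\eta\leq e_1+j+2-R$. By~\eqref{e:cost}, each branch of height~$1$ contributes at least $\frac8{8R+1}$ to~$\delta$. If $e_1=0$, then $\eta\geq\frac12$, $\eta\geq1$ and $\eta\geq\frac32$ force $j\geq R-1$, $j\geq R$ and $j\geq R+1$, and hence $\delta\geq\frac8{17}$, $\delta\geq\frac{16}{17}$ and $\delta>1$, respectively. If $e_1=1$, then $\delta>\frac78+(j-1)\frac8{8R+1}$. This gives $j\leq R-1$ and so $\eta\leq1$.
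\end{proof}

\section{Proof of Theorem~\ref{t:main} and of Corollary~\ref{c:pack}}\label{s:proof}

Both results follow from the next proposition.

\begin{proposition}\label{p:class}
For $a\geq5$, every obstructive class is in the list of Subsection~\ref{ss:list}.
\end{proposition}

\noindent
{\it Proof of Theorem~\ref{t:main}.}
For $a=2$, Theorem~\ref{t:red} identifies our problem with the one for the polydisc $P(\frac12,1)$, and the claim is a restatement of \cite[Theorem~1.1]{CFS}. Let $a\geq5$. The sections with $k\geq15$ are not obstructive by~\eqref{e:dest}, and the bisections with $k>\nu+2$ are not obstructive since $e_0\leq2$. The conditions of the theorem are therefore equivalent to $\alpha\beta<1$ together with the inequalities of all listed classes. These conditions and the existence of an embedding both persist when $\alpha$ and~$\beta$ are decreased or slightly increased. So we may assume that $z=\beta/\alpha$ is rational.

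Suppose that $E(\alpha,\beta)$ embeds. Then $\alpha\beta<1$. The inequality of a listed class follows from this if $z$ is outside its step, and from Theorem~\ref{t:red} and Lemma~\ref{l:steps}\,(ii) if $z$ is inside. Conversely, if the conditions hold, they also hold for $(\lambda\alpha,\lambda\beta)$ with some $\lambda>1$. By Lemma~\ref{l:steps}\,(i) and Proposition~\ref{p:class}, the class $(H;\lambda\alpha\,w(z))$ lies in the closure of the symplectic cone. Theorem~\ref{t:red} now gives the embedding. \qed

\medskip\noindent
{\it Proof of Corollary~\ref{c:pack}.}
By Theorem~\ref{t:red}, $k$ balls of capacity~$\alpha$ embed if and only if $E(\alpha,k\alpha)$ does. By Lemma~\ref{l:steps}\,(ii), a step with non-integral centre contains no integer, and the step $(d_j^2,j^2/d_j^2)$ of a section contains no integer below~$j$. From \eqref{e:dest}, together with $d_7\geq2.5$ and $d_8>2.67$ for $c=1$, we get $j^2/d_j^2<j+1$. So at $z=k$ only the volume, the fibre and the inequality $k\alpha<d_k$ matter, and all steps end before~$15$. The formula for $w_\G^9$ follows from~\eqref{e:dest}. \qed

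\medskip\noindent
{\it Proof of Proposition~\ref{p:class}.}
Let $X$ be an obstructive class other than the fibre, with centre $z>\mu>6$.

\step1 {\it The case $n\leq2$.}

If $n=1$, then $m$ consists of one branch of height~$1$, and each $m^p$ of one branch at $0$ or~$1$. So $X$ is a section. If $n=2$, then by~\eqref{e:C} exactly five entries equal~$1$. By Lemma~\ref{l:side}, two of them belong to~$m$ if $2$ is free, and all five otherwise. If $z$ were an integer, then $m=(2^{\times i},1^{\times(z-i)})$ with $z-i\in\{2,5\}$ and $z\geq7$. There would be a branch at~$i$ with $2\leq i\leq z-2$, which is impossible. So $m=W(2k+1,2)$ and $2$ is free. The multiplicities in the other fibre vanish by Lemmas~\ref{l:x} and~\ref{l:side}. Thus $X$ is a bisection.

\smallskip
From now on we assume that $n\geq3$ and that $X$ is not in the list, and we derive a contradiction. By Lemma~\ref{l:steps}, $z$ is not in the closure of the step of a listed class, and $z\neq9$ because $d_9\leq3$. Also, $z=10$ is possible only if $c=2$ or $a=5$, since otherwise $d_{10}<\sqrt{10}$ by~\eqref{e:mu} and Lemma~\ref{l:x}.

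If $c\geq2$, then $\eta_b-\eta_c$ is an integer, and by Lemma~\ref{l:side}\,(i) at most one of $\eta_b,\eta_c$ exceeds~$\frac34$. Therefore
\begin{equation}\label{e:etas}
\eta_b+\eta_c\leq\tfrac32,\qquad\text{and}\qquad\eta_b+\eta_c\leq\tfrac12\ \text{ if }\delta>\tfrac78,
\end{equation}
where the second bound comes from Lemma~\ref{l:side}\,(iii). If $c=1$ and $z>7$, then $h^2>\frac17$, and intersecting $X$ with the section $(C_0+7F;1^{\times8})$ gives
\begin{equation}\label{e:S8}
m_1+\dots+m_8\leq7n+e_0 .
\end{equation}

\step2 {\it The case $c\geq2$ and $z\notin\ZZ$.}

Here $z>8$. Inequality~\eqref{e:count} gives $N_b+N_c+N\geq n+2$, and hence $\eta_b+\eta_c+\eta\geq2$. By~\eqref{e:etas} and Lemma~\ref{l:count} this requires $\eta=\frac12$. Then $\delta_b+\delta_c<\frac9{17}<\frac47$, so $\eta_b=\eta_c=\frac34$. But now Lemma~\ref{l:side}\,(ii) gives $\delta_b+\delta_c>\frac7{12}>\frac9{17}$.

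\step3 {\it The case $c=1$, $z>8$ and $z\notin\ZZ$.}

We have $sz=\sqrt{\mu z}>7$ and $N_c=n$. So \eqref{e:count} gives $N_b+N\geq6g+2$. With $i=8m_2-7n=n-8g$ this reads
\begin{equation}\label{e:i}
\tfrac34\,i+\eta_b+\eta\,\geq\,2+\tfrac g2 .
\end{equation}
If $m_8=m_2$, then $i\leq e_0\leq2$ by~\eqref{e:S8}. Otherwise there is exactly one branch at~$7$ and none at $2,\dots,6$. Then $\delta>\frac78$, so $e_0=0$ and $i\leq1$. In both cases $g\geq1$, since $n\geq3$.

Lemmas~\ref{l:side} and~\ref{l:count} and \eqref{e:A} give $\eta_b+\eta\leq\frac32$. If $i=2$, then $e_0=2$ and $\delta_b+\delta<\frac37$, so that $\eta_b+\eta\leq\frac34$. The left side of~\eqref{e:i} is thus always at most~$\frac94$, while the right side is at least~$\frac52$.

\step4 {\it The case that $z\geq10$ is an integer.}

Now $N=m_1=m_2+e_1$, and $e_1=1$ implies $\delta\geq\frac9{10}$. By~\eqref{e:etas} and Lemma~\ref{l:side}, $N_b+N_c+e_1\leq\rho n+\frac32$, where $\rho=\frac12$ if $c\geq2$ and $\rho=\frac54$ if $c=1$. Moreover, the first nine entries of~$m$ are at least $n-g$. So \eqref{e:count} and~\eqref{e:B} give
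\begin{equation}\label{e:int}
g\,sz<\rho n+\tfrac12,\qquad nt<g+\tfrac13 .
\end{equation}
By~\eqref{e:mu} we have the following lower bounds.
\begin{center}
\begin{tabular}{c||c|c|c|c|c}
&$c\geq2$&$c=2$&$c=1$, $a\geq13$&$a=5$&$a=5$\\
&$z\geq11$&$z=10$&$z\geq11$&$z\geq11$&$z=10$\\ \hline
$t$&0.095&0.078&0.21&0.246&0.209\\
$sz$&9.6&9.17&8.62&8.29&7.9
\end{tabular}
\end{center}
If $g\geq1$, then \eqref{e:int} implies $t(sz-\frac12)<\frac43\rho$, which is false in the first four columns. In the last column \eqref{e:int} forces $g=1$ and $n=6$. Then $N_b\leq2$, and $e_1=0$ by~\eqref{e:B} since $ns<5$. So \eqref{e:count} would give $8>8.9$.

If $g=0$, then $nt<\frac13$. Hence $c\geq2$ and $n\in\{3,4\}$, and $\|m-ns\,w(z)\|^2\geq10\,n^2t^2$. This exceeds $0.54$ for $n=3$ and $0.97$ for $n=4$. Together with the last claim of Lemma~\ref{l:side} it contradicts~\eqref{e:B}.

\step5 {\it The case $c=1$ and $z\leq8$.}

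We have $d_8=7h$, and the corresponding step contains $(49h^2,8]$. If $b\in I$, then $d_7=1/h$, with step $(\mu,49h^2)$, and no value is left for~$z$. So $L=L_a$. Then $d_7=3-h$, and the first class in~(d) has step $(\mu,d_7^2)$. Hence
$$
7.149<49\,\tau^{-4}<49/(3-h)^2<z<49h^2 .
$$
Write $z=7+\theta$, let $R$ be its denominator, and put $\kappa=z+1-3\sqrt z>0.127$. For $a=5$, the second class in~(d) excludes $z\leq\frac{29}4$, and a bisection excludes $[(\frac{27}{10})^2,(\frac{25}9)^2]$. For $a=13$ and $a=34$, the classes in~(d) exclude $[(\frac{174}{65})^2,(\frac{78}{29})^2]$ and $[(\frac{591}{221})^2,(\frac{527}{197})^2]$. For $a\leq89$, $\theta$ therefore lies in the ranges of the table below. For $a\geq233$ we have $\frac7{47}<\theta<\frac3{20}$, and so $R\geq67$. In all these ranges $\kappa R>1$.

Since $K_Y^2=9-r$, the part of $K_Y$ orthogonal to~$H$ has square~$-r$. Hence $|m|+1=-K\cdot A\leq3d+\sqrt{rQ}$. Further, $|w(z)|=z+1-1/R>3\sqrt z$. So the part of the vector $(1^{\times\ell})$ orthogonal to~$w(z)$ has squared norm at most $\ell-9$, where $\ell=\ell(z)$. Using $d<\gamma\sqrt z$ and $Q+\delta<1$ we find
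\begin{equation}\label{e:CS}
\gamma\Bigl(\kappa-\frac1R\Bigr)+1\,<\,\sqrt{rQ}+\sqrt{(\ell-9)\,\delta}\,<\,\sqrt{r+\ell-9}\, .
\end{equation}
As $\gamma\geq R$ and $\ell\leq7+\lfloor1/\theta\rfloor+\theta R$, this gives
\begin{equation}\label{e:R}
(\kappa R)^2<r-2+\lfloor1/\theta\rfloor+\theta R .
\end{equation}

To compute $r=\ell(x_b)+2$, write $a=\Fib_{2j+3}$ in terms of Fibonacci numbers. Then $6+x_b=\Fib_{2j+5}/\Fib_{2j+1}$ and $1/(1-x_b)=\Fib_{2j+1}/\Fib_{2j-3}$. Since $\ell(y)=\ell(1-y)=\ell(1/y)$ for $0<y<1$, the number $r$ increases by~$6$ when $j$ increases by~$2$. As $r=4,7$ for $j=1,2$, we get $r=3j+1$.

\smallskip
Suppose that $a\geq233$. Then \eqref{e:R} and $R\geq67$ give $r>58$ and $r>R^2/80$. The polynomial $P(\zeta)=\zeta^2-343\zeta+2401$ is monotone on $[7,8]$ and vanishes at the irrational number $49\tau^{-4}$. Since $3h-1-h^2=a^{-2}$,
$$
R^{-2}\leq|P(z)|<|P(49h^2)|=2401\,(h^2+3h+1)\,a^{-2}<75^2a^{-2}.
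$$
So $R>2^j/75$. We obtain $j\geq20$ and $3j+1>4^j/450000$, which is absurd.

\smallskip
For $a\leq89$, inequality~\eqref{e:R} leaves thirteen values of~$\theta$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c|c}
$a$&$r$&range of $\theta$&$\kappa>$&$R\leq$&$\theta$\\ \hline
5&4&$(0.25,0.29)$&0.172&18&$\frac27,\frac3{11},\frac4{15},\frac5{18}$\\
5&4&$(0.716,0.84)$&0.38&8&$\frac34,\frac45,\frac56$\\
13&7&$(0.1634,0.166)$&0.127&31&none\\
13&7&$(0.2342,0.2486)$&0.165&23&$\frac4{17},\frac5{21}$\\
34&10&$(0.1511,0.1514)\cup(0.1563,0.1635)$&0.127&35&$\frac3{19},\frac4{25},\frac5{31}$\\
89&13&$(0.149,0.1512)$&0.127&37&$\frac3{20}$
\end{tabular}
\end{center}
We first exclude the following nine. The middle row is a lower bound for $\max(R,s/t)\,(\kappa-1/R)+1$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c||c|c|c|c|c|c|c|c|c}
$\theta$&$\frac5{18}$&$\frac45$&$\frac56$&$\frac4{17}$&$\frac5{21}$&$\frac3{19}$&$\frac4{25}$&$\frac5{31}$&$\frac3{20}$\\ \hline
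lower bound&3.3&2.8&3.2&4.0&4.4&4.4&5.0&5.3&4.6\\
$r+\ell-9$&9&7&8&13&14&17&18&19&20
\end{tabular}
\end{center}
If $m_1<n$, then $ns<\gamma\leq n-1$, so $\gamma>s/t$, and the table contradicts~\eqref{e:CS}. If $m_1=m_2=n$, then $m_6=n$, and either $m_7=n$, or $m_7=n-1$ with $\delta>\frac67$ and $e_0=0$. So \eqref{e:S8} gives $m_8\leq2$. But $m_8$ is at least the numerator of~$\theta$. Finally, if $m_1>m_2$, there is a branch at~$1$. It contributes more than $\frac67$ to~$\delta$, and its orthogonal part has entry sum $1-|w(z)|/z>-\frac17$. Treating this branch separately in the proof of~\eqref{e:CS}, we get $\kappa R<\frac17+\sqrt{20/7}<2$. But $\kappa R>2$ in all nine cases.

\smallskip
For the remaining four values we have $a=5$, and we show that
$$
\Omega_z/h=\bigl[1,\tfrac72;\,\tfrac12,\tfrac12,\tfrac12,\,s\,w(z)\bigr],\qquad s=\frac5{2\sqrt z},
$$
lies in the closure of the symplectic cone. At each stage arrange that $f\leq f'$ and flip the indicated number of largest entries. The outcome, multiplied by $10^4$ and rounded, is as follows.
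\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|l}
$\theta$&entries flipped&outcome\\ \hline
$\frac27$&$8,4,4,8,6,6,6,6$&$[373.2,373.2;\,166.1^{\times4},149.9^{\times7},79.4,39.7^{\times3}]$\\
$\frac3{11}$&$8,4,4,10,8,2$&$[634.4,634.4;\,314.4,272.7^{\times7},248.7,160.0^{\times3},108.3^{\times4}]$\\
$\frac4{15}$&$8,4,4,10,2$&$[790.7,790.7;\,432.4,358.2,324.8^{\times7},216.2^{\times3},172.4,81.2^{\times4}]$\\
$\frac34$&$8,4,4,6,2$&$[1258.0,1258.0;\,666.0,592.0^{\times5},402.9^{\times4},296.0^{\times3},238.3]$
\end{tabular}
\end{center}
In the first two rows $v_1+v_2<\min(f,f')$. In the other two, the last flip is applied to a pair of the form $v,\,f'-v$ and leaves another copy of $f'-v$ untouched, so that the outcome satisfies $v_1+v_2=f=f'$ exactly. All four classes thus lie in the closure of the cone. This contradicts $\Omega_z\cdot X<0$. \qed

\end{document}
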